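\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{definition}[theorem]{\sc Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\overline H}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Strong stochastic homogenization in 1d]{Strong stochastic homogenization of\\ degenerate viscous HJ equations in 1d}
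\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stochastic homogenization of one-dimensional viscous Hamilton-Jacobi equations holds at the level of derivatives. The Hamiltonian is superlinear and need not be quasiconvex, the medium is stationary ergodic, and the diffusion may degenerate as long as it is not identically zero. For every Lipschitz initial datum the time derivatives converge strongly, and the space derivatives are strongly approximated by stationary correctors outside the flat parts of the effective Hamiltonian. Neither the condition on the diffusion nor the exclusion of the flat parts can be dropped. We also show that the effective Hamiltonian is a monotone reparametrization of the Hamiltonian frozen at any zero of the diffusion.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the first derivatives, as $\eps\to0^+$, of the solutions of the viscous Hamilton-Jacobi (HJ) equation
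\begin{equation}\label{eq:HJ}
\partial_tu^\eps=\eps\,a(x/\eps,\omega)\,\partial^2_{xx}u^\eps+H(x/\eps,\partial_xu^\eps,\omega)\qquad\text{in }(0,+\infty)\times\R,
\end{equation}
where $a\ge0$ and $H$ are stationary ergodic and $H$ is superlinear in the momentum. Davini \cite{D24} proved that, if $H$ is quasiconvex and $a$ has zeros without vanishing identically, then $u^\eps$ converges locally uniformly to the solution $\ol u$ of $\partial_t\ol u=\HH(\partial_x\ol u)$, and $\HH$ is quasiconvex. We strengthen both conclusions. Assuming neither that $H$ is quasiconvex nor that $a$ has zeros, we prove for every Lipschitz initial datum that
\begin{equation}\label{eq:intro}
\partial_tu^\eps\to\partial_t\ol u\qquad\text{and}\qquad \partial_xu^\eps-f(x/\eps,\partial_x\ol u,\omega)\to0\qquad\text{strongly in }\Lloc .
\end{equation}
Here $f(\cdot,\theta,\omega)$ is the derivative of a corrector. The second limit holds where $\partial_x\ol u$ is not interior to a flat part of $\HH$. We also prove that $\HH=H(x_0,P(\cdot),\omega)$ for some nondecreasing function $P$ whenever $a(x_0,\omega)=0$. Thus quasiconvexity of $H$ at one zero of $a$ already forces that of $\HH$. Precise statements are in Section \ref{sec:results}.\smallskip

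Locally uniform convergence is by now well understood. For convex Hamiltonians it is due to \cite{Sou99,RT} in the inviscid case and to \cite{LS05,KRV} in the viscous one. Without convexity it can fail in dimension two and higher \cite{Zil,FFZ}, even for quasiconvex viscous equations \cite{Jin}. In dimension one, nonconvex inviscid equations were treated in \cite{ATY,Gao}. After results for special classes, among them \cite{DK17,Y21}, the case $a>0$ was settled by Davini \cite{D23} and by Kosygina and Yilmaz \cite{KY24}, through the construction of correctors outside the flat parts of $\HH$. Very recently Jin \cite{Jin} deduced the general case $a\ge0$ from these works by a stability estimate in the uniform norm. Jin's theorem is our starting point. As for the shape of $\HH$, quasiconvexity can be lost when $a$ is a positive constant \cite{KY23}.

These theorems give only weak convergence of the derivatives. The function $\rho^\eps=\partial_xu^\eps$ solves the conservation law
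\[
\partial_t\rho^\eps=\partial_x\big(\eps\,a(x/\eps,\omega)\,\partial_x\rho^\eps+H(x/\eps,\rho^\eps,\omega)\big),
\]
and the closest precedents of \eqref{eq:intro} belong to the literature on such equations. E and Serre \cite{ES} obtained correctors for periodic forcing terms. Dalibard proved strong convergence, in any dimension, for periodic fluxes and constant viscosity, first for data adapted to the medium \cite{Dal06} and then in the presence of an initial layer \cite{Dal07}. Ambrosio, Frid and Silva \cite{AFS} treated adapted data for some equations of special form with stationary coefficients. We know of no earlier result of this kind for general Hamiltonians in stationary ergodic media, even for $a\equiv1$.

There are three difficulties. The initial datum is not adapted to the medium, so $\partial_tu^\eps$ oscillates at time zero, and in a random medium it does so on all scales. The flux may be affine on intervals, so no genuine nonlinearity is available to damp the oscillations. Finally, the diffusion may act only on a set of small density, and there is no smoothing elsewhere.

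Several of our tools are classical. We use stationary solutions in place of Kruzhkov's constants \cite{Kru}, as in \cite{AP,Dal06}. We count sign changes of differences of solutions, as in Matano's work on the lap number \cite{Mat}. The principle that solutions become locally ordered when their $L^1$ distance stops decreasing comes from attractive particle systems \cite{Lig,Rez}. The last step of the proof is an instance of the div-curl lemma of Murat and Tartar \cite{Tar}. The main new points are a construction of correctors from homogenization itself (Lemma \ref{lem:slope}), the propagation in time of the convergence of total variations (Theorem \ref{thm:variation}), and a moment argument that carries strong convergence from $\{a>0\}$ to $\{a=0\}$ (Proposition \ref{prop:time}).\smallskip

Section \ref{sec:prelim} contains the assumptions, the main results and a plan of the proof. In Section \ref{sec:correctors} we build the correctors and determine the shape of $\HH$. Section \ref{sec:det} concerns deterministic properties of solutions. Strong convergence and its sharpness are proved in Section \ref{sec:strong}. The PDE estimates we use are in Appendix \ref{app}.

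\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and main results}\label{sec:results}
Let $\Omega$ be a Polish space with a completed Borel probability measure $\PP$, and let $(\tau_x)_{x\in\R}$ be a jointly Borel, measure preserving, ergodic action of $\R$ on $\Omega$. A function $F$ is \emph{stationary} if $F(x+y,\cdot,\omega)=F(x,\cdot,\tau_y\omega)$. The coefficients $a:\R\times\Omega\to[0,1]$ and $H:\R\times\R\times\Omega\to\R$ are jointly measurable and stationary. For constants $\kappa\ge1$, $\alpha_0,\alpha_1>0$ and $\gamma>1$, we consider the conditions
\begin{itemize}
\item[(A1)] $a(\cdot,\omega)\not\equiv0$ almost surely;
\item[(A2)] $\sqrt{a(\cdot,\omega)}$ is $\kappa$-Lipschitz;
\item[(H1)] $\alpha_0|p|^\gamma-1/\alpha_0\le H(x,p,\omega)\le\alpha_1(|p|^\gamma+1)$;
\item[(H2)] $|H(x,p,\omega)-H(x,p',\omega)|\le\alpha_1(|p|+|p'|+1)^{\gamma-1}|p-p'|$;
\item[(H3)] $|H(x,p,\omega)-H(y,p,\omega)|\le\alpha_1(|p|^\gamma+1)|x-y|$.
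\end{itemize}
These are the hypotheses of \cite[Theorem 2.2]{D24} without quasiconvexity and without the requirement $\min a=0$. Conditions (A2) and (H1)--(H3) are assumed throughout, for all values of the variables; (A1) is assumed only where stated.

Solutions are meant in the viscosity sense. The Cauchy problem for \eqref{eq:HJ} is well posed for uniformly continuous data and satisfies the comparison principle \cite[Proposition 2.7 and Theorem 2.8]{DK17}. We write $S^\eps_tg$ for the solution at time $t$ with datum $g$. The next result is \cite[Theorem 1]{Jin}, after the change of sign $u\mapsto-u$.

\begin{theorem}[Jin]\label{thm:Jin}
There are a continuous coercive function $\HH:\R\to\R$ and a set $\Omega_0$ of probability one such that, for all $\omega\in\Omega_0$ and all uniformly continuous $g$, the functions $S^\eps_tg$ converge locally uniformly in $[0,+\infty)\times\R$ to the solution $\ol S_tg$ of $\partial_t\ol u=\HH(\partial_x\ol u)$ with datum $g$.
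\end{theorem}

We take for $\Omega_0$ the set of all $\omega$ with this property; it is invariant under the action. The function $\HH$ is locally Lipschitz. Indeed, by Proposition \ref{prop:PDE}(a), adding $(\theta'-\theta)x\pm C|\theta'-\theta|t$ to the solution with datum $\theta x$ gives a supersolution and a subsolution.

For $\theta\in\R$, let $I(\theta)=[\theta^-,\theta^+]$ be the largest interval containing $\theta$ on which $\HH$ is constant. It is called a \emph{flat part} if $\theta^-<\theta^+$. Set
\[
\DD:=\{\theta:\ \theta=\theta^-\text{ or }\theta=\theta^+\},\qquad \DD_0:=\{\theta:\ \theta^-=\theta^+\}.
\]
Thus $\DD$ is the closed set obtained by removing the interiors of the flat parts. Here is our main result.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A2)} and {\rm(H1)--(H3)}. There exist a set $\hat\Omega$ of probability one and a jointly measurable stationary function $f(x,\theta,\omega)$, nondecreasing in $\theta$, bounded for bounded $\theta$ and with $\EE f(0,\theta,\cdot)=\theta$, such that the following holds for every $\omega\in\hat\Omega$ and every Lipschitz $g$. Put $u^\eps=S^\eps_tg$, $\ol u=\ol S_tg$ and $\ol\rho=\partial_x\ol u$.
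\begin{itemize}
\item[(i)] For every $\theta\in\DD$, the function $\phi_\theta(x):=\int_0^xf(y,\theta,\omega)\,dy$ solves
\begin{equation}\label{eq:cell}
a(x,\omega)\phi''+H(x,\phi',\omega)=\HH(\theta)\qquad\text{in }\R.
\end{equation}
\item[(ii)] $\partial_tu^\eps\to\partial_t\ol u$ in $\Lloc((0,+\infty)\times\R)$.
\item[(iii)] For every $t>0$, the functions of $x$
\[
\dist\Big(\partial_xu^\eps,\big[f(x/\eps,\ol\rho^{\,-},\omega),\,f(x/\eps,\ol\rho^{\,+},\omega)\big]\Big)
\quad\text{and}\quad
\big(\partial_xu^\eps-f(x/\eps,\ol\rho,\omega)\big)\one_{\{\ol\rho\in\DD\}}
\]
tend to $0$ in $\Lloc(\R)$.
\end{itemize}
\end{theorem}

All these functions are locally bounded uniformly in $\eps$, so the exponent $1$ can be replaced by any finite one. Taking $g(x)=\theta x$ and $t=1$ in (iii), and using stationarity, we also see that the unscaled solution $u_\theta$ with this datum relaxes to the corrector:
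\begin{equation}\label{eq:relax}
\lim_{t\to+\infty}\EE\int_0^1|\partial_xu_\theta(t,x,\cdot)-f(x,\theta,\cdot)|\,dx=0\qquad\text{for all }\theta\in\DD.
\end{equation}
In the strictly quasiconvex setting of \cite[Theorem 2.3]{D24}, the only possible flat part is the one at the bottom. We make no claim about derivatives for data that are not Lipschitz.

Our second result describes the shape of $\HH$.

\begin{theorem}\label{thm:shape}
Let $\omega\in\Omega_0$. Let $h=H(x_0,\cdot,\omega)$ with $a(x_0,\omega)=0$ or, more generally, let $h$ be a locally uniform limit of functions $H(x_n,\cdot,\omega)$ with $a(x_n,\omega)\to0$. Then
\[
\HH=h\circ P\qquad\text{for some nondecreasing }P:\R\to\R.
\]
In particular, for every $\lambda$ the set $\{\HH\le\lambda\}$ has at most as many connected components as $\{h\le\lambda\}$, and $\HH$ is quasiconvex if one such $h$ is quasiconvex.
\end{theorem}

The two restrictions in Theorem \ref{thm:main} are needed even for convex $H$.

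\begin{prop}\label{prop:sharp}
\begin{itemize}
\item[(a)] There is a convex periodic $H$ for which, with $a\equiv0$, the function $\HH$ has no flat part and both {\rm(ii)} and {\rm(iii)} fail for $g=0$.
\item[(b)] There are a convex $H$ and a coefficient $a$ with zeros, satisfying {\rm(A1)}, such that for $g=0$ no bounded stationary $F$ satisfies $\partial_xu^\eps(1,\cdot)-F(\cdot/\eps,\omega)\to0$ in $\Lloc(\R)$ almost surely.
\end{itemize}
\end{prop}

\subsection{Outline of the proof}
The discounted problems provide solutions of \eqref{eq:cell} for all $\theta$, with derivatives that increase with $\theta$. Zooming in at a zero of $a$ gives Theorem \ref{thm:shape}. Zooming out identifies their slopes and leads to the function $f$.

We then show that, if the data already satisfy (iii), the solutions do so at all times. By comparison with such solutions, for an arbitrary Lipschitz datum the averages of $\partial_tu^\eps$ over time intervals of length $\eps R$ are close to $\partial_t\ol u$ in $L^1$ when $R$ is large. Only at this point does (A1) enter. On $\{a>0\}$ the diffusion removes the oscillations at scale $\eps$, and a family of approximate conservation laws transmits this information to $\{a=0\}$. This proves (ii), from which (iii) follows.

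Below, $\wto$ denotes local weak$^*$ convergence in $L^\infty$, and $(\cdot)_\pm$ are the positive and negative parts. We will need Theorem \ref{thm:Jin} for varying data.

\begin{lemma}\label{lem:data}
Let $\omega\in\Omega_0$, let $\eps_n\to0$, and let $g_n$ be $K$-Lipschitz functions converging locally uniformly to $g$. Then $S^{\eps_n}_tg_n\to\ol S_tg$ locally uniformly in $[0,+\infty)\times\R$.
\end{lemma}

\begin{proof}
For $\eta,R>0$ and large $n$, the function $g_n$ lies between the two data $g\pm(\eta+2K(|x|-R)_+)$. Apply Theorem \ref{thm:Jin} to these. By finite speed of propagation, their effective solutions equal $\ol S_tg\pm\eta$ on a given compact set once $R$ is large.
\end{proof}

\section{Correctors}\label{sec:correctors}

\subsection{Ordered families of solutions}
Fix $\omega\in\Omega_0$ and omit it from the notation. We write $\psi\preceq\tilde\psi$ if $\tilde\psi-\psi$ is nondecreasing. We will use two elementary facts.
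\begin{itemize}
\item[(F1)] Let $w$ be continuous, with $w(x)\to\pm\infty$ as $x\to\pm\infty$. If $w$ is not nondecreasing, it has a local maximum point $x$ and a local minimum point $y>x$ with $w(y)<w(x)$.
\item[(F2)] If $\HH$ is not constant on an interval $J$, it takes infinitely many values on $J\cap\DD_0$. This is because there are only countably many flat parts.
\end{itemize}
For $\delta\in(0,1]$, let $v^\delta_\theta$ be the bounded Lipschitz solution of
\begin{equation}\label{eq:disc}
\delta v=a(x)v''+H(x,\theta+v')\qquad\text{in }\R,
\end{equation}
see Proposition \ref{prop:disc}, and put $\psi^\delta_\theta(x):=\theta x+v^\delta_\theta(x)-v^\delta_\theta(0)$.

\begin{lemma}\label{lem:disc}
We have $\psi^\delta_\theta\preceq\psi^\delta_{\theta'}$ for $\theta<\theta'$, and $\delta v^\delta_\theta\to\HH(\theta)$ locally uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
Suppose that $w(x):=(\theta'-\theta)x+(v^\delta_{\theta'}-v^\delta_\theta)(x)$ is not nondecreasing, and take $x<y$ as in (F1). By Lemma \ref{lem:touch}, the function $v^\delta_{\theta'}-v^\delta_\theta$ is $\le0$ at $x$ and $\ge0$ at $y$. Then $w(x)<w(y)$, a contradiction.

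The functions $V^\delta:=\delta v^\delta_\theta(\cdot/\delta)$ are equibounded and equi-Lipschitz, and $U^\delta:=\theta x+V^\delta$ solves $\delta a(x/\delta)U''+H(x/\delta,U')=V^\delta$. Let $\tilde V$ be a mollification of $V^\delta$ at scale $\delta$, so that $|\tilde V-V^\delta|\le C\delta$ and $|\tilde V'|+\delta|\tilde V''|\le C$. For a larger $C$, the functions $U^\delta+t\tilde V\pm C(\delta t+t^2)$ are a supersolution and a subsolution of \eqref{eq:HJ} with $\eps=\delta$, for $t\le1$. By comparison and Lemma \ref{lem:data}, every locally uniform limit point $V$ of $V^\delta$ satisfies
\[
\ol S_t(\theta x+V)=\theta x+(1+t)V+O(t^2)\qquad\text{uniformly in }x.
\]
The left-hand side is at most $\theta x+\sup V+t\HH(\theta)$. Letting $t\to0$ we get $\sup V\le\HH(\theta)$. In the same way $\inf V\ge\HH(\theta)$.
\end{proof}

\begin{definition}
An \emph{ordered family} is a family $(\psi_\theta)_{\theta\in\R}$ of Lipschitz functions such that $\psi_\theta$ solves \eqref{eq:cell}, $\psi_\theta(0)=0$, and $\psi_\theta\preceq\psi_{\theta'}$ for $\theta<\theta'$.
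\end{definition}

For each $x$, the map $\theta\mapsto\psi^\delta_\theta(x)$ is monotone. By Helly's selection theorem and the Lipschitz bounds, every sequence $\delta_n\to0$ has a subsequence along which $\psi^{\delta_n}_\theta$ converges locally uniformly for every $\theta$. By Lemma \ref{lem:disc} and stability, the limit is an ordered family.

\begin{lemma}\label{lem:P}
Let $h$ be continuous and $\Lambda\subset\R$ countable and dense. Let $(\Psi_\theta)_{\theta\in\Lambda}$ be Lipschitz functions, increasing in $\theta$ for the order $\preceq$, with $h(\Psi_\theta')=\HH(\theta)$ a.e. Then, for a.e.\ $x$, the map $\theta\mapsto\Psi'_\theta(x)$ extends to a nondecreasing $P:\R\to\R$ with $h\circ P=\HH$.
\end{lemma}

\begin{proof}
For a.e.\ $x$ the map is defined and nondecreasing on $\Lambda$, and satisfies the identity there. Extend it by right limits, and use the continuity of $h$ and $\HH$.
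\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Take an ordered family and set $r_n:=\sqrt{a(x_n)}+1/n$. The function $y\mapsto(\psi_\theta(x_n+r_ny)-\psi_\theta(x_n))/r_n$ solves
\[
r_n^{-1}a(x_n+r_ny)\,\Psi''+H(x_n+r_ny,\Psi')=\HH(\theta),
\]
and $r_n^{-1}a(x_n+r_ny)\le r_n(1+\kappa|y|)^2$ by (A2). Along a subsequence these functions converge, for all $\theta\in\Q$, to Lipschitz solutions of $h(\Psi_\theta')=\HH(\theta)$. Lemma \ref{lem:P} provides $P$. The last assertion holds because the preimage of an interval under $P$ is an interval.
\end{proof}

We now use Lemma \ref{lem:P} at large scales.

\begin{lemma}\label{lem:slope}
Let $(\psi_\theta)$ and $(\tilde\psi_\theta)$ be ordered families.
\begin{itemize}
\item[(a)] If $\theta\in\DD_0$, then $\psi_\theta(x)/x\to\theta$ as $|x|\to+\infty$.
\item[(b)] If $\theta<\theta'$ and $\HH$ is not constant on $[\theta,\theta']$, then $\psi_\theta\preceq\tilde\psi_{\theta'}$.
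\end{itemize}
\end{lemma}

\begin{proof}
We claim that a nondecreasing $P$ with $\HH\circ P=\HH$ satisfies $P(\theta)\in I(\theta)$ for all $\theta$. Let $W(\theta):=\int_0^\theta|\HH'|$. The map $P$ sends each partition of $[\theta,\theta']$ to a monotone sequence in $[P(\theta),P(\theta')]$ along which $\HH$ takes the same values. Hence $W\circ P-W$ is nondecreasing. Let $\theta_1$ and $\theta_2$ be the minimum and the maximum of a nonempty sublevel set of $\HH$. Since $P$ maps this set into itself, $P(\theta_1)\ge\theta_1$ and $P(\theta_2)\le\theta_2$. Thus $W\circ P-W$ is $\ge0$ at $\theta_1$ and $\le0$ at $\theta_2$, so it vanishes on $[\theta_1,\theta_2]$. As the level is arbitrary, $W\circ P=W$ on $\R$, which is the claim.

(a) Let $\Lambda:=\Q\cup\{\theta\}$. Every sequence $\eps\to0$ has a subsequence along which $\eps\psi_\xi(\cdot/\eps)$ converges to some $\Psi_\xi$ for all $\xi\in\Lambda$. The function $\eps\psi_\xi(x/\eps)+t\HH(\xi)$ solves \eqref{eq:HJ}, so $\HH(\Psi'_\xi)=\HH(\xi)$ a.e.\ by Lemma \ref{lem:data}. Lemma \ref{lem:P} with $h=\HH$ and the claim give $\Psi_\theta'=\theta$ a.e.

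(b) By (F2) there are $\xi<\xi'$ in $[\theta,\theta']\cap\DD_0$ with $\HH(\xi)\neq\HH(\xi')$. By (a), the function $\tilde\psi_{\xi'}-\psi_\xi$ tends to $\pm\infty$ at $\pm\infty$. By Lemma \ref{lem:touch}, it has no local maximum or it has no local minimum. So it is nondecreasing by (F1), and $\psi_\theta\preceq\psi_\xi\preceq\tilde\psi_{\xi'}\preceq\tilde\psi_{\theta'}$.
\end{proof}

\subsection{Random correctors}

\begin{prop}\label{prop:f}
There is a jointly measurable stationary function $f(x,\theta,\omega)$, nondecreasing in $\theta$, bounded for bounded $\theta$ and with $\EE f(0,\theta,\cdot)=\theta$, that satisfies Theorem \ref{thm:main}{\rm(i)} for all $\omega\in\Omega_0$.
\end{prop}

\begin{proof}
For $\omega\in\Omega_0$ take an ordered family and set
\[
\phi_\theta:=\lim_{\xi\downarrow\theta}\psi_\xi\quad\text{if }\theta=\theta^+,\qquad\qquad
\phi_\theta:=\lim_{\xi\uparrow\theta}\psi_\xi\quad\text{if }\theta=\theta^-<\theta^+.
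\]
These functions solve \eqref{eq:cell} by stability. Inside each flat part define $\phi_\theta$ by affine interpolation in $\theta$. Then $\phi_\theta\preceq\phi_{\theta'}$ for all $\theta<\theta'$.

Suppose $\theta=\theta^+$ and $\xi'>\theta$. Then $\HH$ is not constant on $[\xi,\xi']$ when $\xi>\theta$ is close to $\theta$, and it is not constant on $[\xi'',\xi]$ when $\xi''>\theta$ is closer still. For such $\xi$, Lemma \ref{lem:slope}(b) gives $\phi_\theta\preceq\tilde\psi_\xi\preceq\psi_{\xi'}$ for every ordered family $\tilde\psi$. It follows that $\phi_\theta$ does not depend on the family chosen. Since each upper limit below is attained by some ordered family, it also follows that
\[
\phi_\theta(x)=\lim_{k\to\infty}\ \limsup_{n\to\infty}\ \psi^{1/n}_{\theta+1/k}(x).
\]
The same holds with $\theta-1/k$ when $\theta=\theta^-<\theta^+$. These formulas give joint measurability, and Lipschitz bounds that are uniform in $\omega$ and locally uniform in $\theta$.

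If $(\psi_\theta)$ is an ordered family for $\omega$, then $(\psi_\theta(\cdot+y)-\psi_\theta(y))$ is one for $\tau_y\omega$. Therefore
\[
f(x,\theta,\omega):=\limsup_{n\to\infty}\,n\big(\phi_\theta(x+1/n)-\phi_\theta(x)\big)
\]
is stationary, if we put $f:=\theta$ outside $\Omega_0$. For $\theta\in\DD_0$ we have $\psi_\theta\preceq\phi_\theta\preceq\psi_\xi$ with $\xi\in\DD_0$ arbitrarily close to $\theta$. By Lemma \ref{lem:slope}(a) and the ergodic theorem, $\EE f(0,\theta,\cdot)=\EE\phi_\theta(1)=\theta$. This identity extends to $\DD$ by (F2) and monotone convergence, and to $\R$ by interpolation.
\end{proof}

\section{Deterministic solutions}\label{sec:det}

In this section $\omega$ is arbitrary and fixed. We use the regularized equations \eqref{eq:reg} of Appendix \ref{app}. They depend on a parameter $\nu\ge0$ and reduce to \eqref{eq:HJ} for $\nu=0$.

\subsection{Convergence of the total variation}
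The next theorem will be used twice, for $\nu\to0$ and for $\eps\to0$.

\begin{theorem}\label{thm:variation}
Let $\eps_n\in(0,1]$ and $0\le\nu_n\to0$. Let $u_n,v_n$ solve \eqref{eq:reg} with parameters $(\eps_n,\nu_n)$ and $K_0$-Lipschitz data. Suppose that $w_n:=u_n-v_n$ converges to $w$ locally uniformly in $[0,T]\times\R$. If
\begin{equation}\label{eq:strict}
(\partial_xw_n(t,\cdot))_+\wto(\partial_xw(t,\cdot))_+
\end{equation}
holds for $t=0$, then it holds for $t=T$.
\end{theorem}

\begin{proof}
Since $\partial_xw_n(t,\cdot)\wto\partial_xw(t,\cdot)$, we may replace positive parts by absolute values in \eqref{eq:strict}. It is enough to prove the conclusion along a subsequence of any given subsequence. In Steps 1 and 2 we assume that
\begin{equation}\label{eq:proper}
w_n(t,x)\ge|x|-C\qquad\text{on }[0,T]\times\R,\text{ for all }n.
\end{equation}

\emph{Step 1: reduction to counting.} Let $N(h,c)$ be the number of sign changes of $h-c$. A function on $\R$ has only countably many local extreme values. So, if $h$ is Lipschitz and coercive, the area formula gives
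\begin{equation}\label{eq:area}
\int\chi(c)N(h,c)\,dc=\int\chi(h)|h'|\,dx\qquad\text{for }0\le\chi\in C_c(\R).
\end{equation}
Write $N_n^t(c):=N(w_n(t,\cdot),c)$ and $N^t(c):=N(w(t,\cdot),c)$. We have $N^0\le\liminf_nN^0_n$ pointwise, and $\int\chi N^0_n\to\int\chi N^0$ by hypothesis. Hence $N^0_n\to N^0$ in $\Lloc$ and, along a subsequence, almost everywhere.

By Proposition \ref{prop:PDE}(c) and \eqref{eq:proper}, every component of $\{w_n>c\}$ or of $\{w_n<c\}$ in the strip $[0,T]\times\R$ meets $\{t=0\}$. Two disjoint paths joining the two sides of the strip have their endpoints in the same order on both sides. Thus points at time $T$ at which $w_n-c$ has alternating signs are joined, by paths of constant sign, to points at time $0$ lying in the same order. In particular $N^T_n\le N^0_n$. In Step 2 we show that
\begin{equation}\label{eq:count}
\limsup_nN_n^T(c)\le N^T(c)\qquad\text{for a.e. }c.
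\end{equation}
Fatou's lemma applied to $N^0_n-N^T_n$ then gives $\limsup_n\int\chi N^T_n\le\int\chi N^T$. By \eqref{eq:area}, every weak$^*$ limit $\mu$ of $|\partial_xw_n(T,\cdot)|$ satisfies $\int\chi(w)\mu\le\int\chi(w)|\partial_xw|$ at time $T$. Since also $\mu\ge|\partial_xw(T,\cdot)|$, equality holds.

\emph{Step 2: proof of \eqref{eq:count}.} For $y\in\Q$ let
\[
b^+(y):=\sup_\Gamma\,\min_\Gamma w,\qquad b^-(y):=\inf_\Gamma\,\max_\Gamma w,
\]
where $\Gamma$ ranges over the paths in the strip from $(0,y)$ to $\{t=T\}$. Almost every $c$ has the following properties: it differs from all the numbers $b^\pm(y)$; it is not a local extreme value of any $w_n(0,\cdot)$; and $N^0_n(c)=N^0(c)=:k<\infty$ for large $n$. Fix such a $c$, and rationals $y_0<\dots<y_k$ at which $w(0,\cdot)-c$ has alternating signs $s_0,\dots,s_k$. For large $n$, the set $\{w_n(0,\cdot)\neq c\}$ consists of exactly $k+1$ intervals. The $j$-th one contains $y_j$, and $w_n(0,\cdot)-c$ has sign $s_j$ on it.

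Let $J_n$ be the set of indices $j$ such that $(0,y_j)$ is joined to $\{t=T\}$ by a path in $\{s_j(w_n-c)>0\}$. Define $J$ in the same way for $w$. By the remark on paths in Step 1, $N^T_n(c)$ is at most the number of sign changes of $(s_j)_{j\in J_n}$, and $N^T(c)$ is at least the number of sign changes of $(s_j)_{j\in J}$. So it suffices to show that $J_n\subset J$ for large $n$.

Suppose $j\in J_n$ for infinitely many $n$. By \eqref{eq:proper}, the corresponding paths can be taken in a fixed compact rectangle: project them onto it. If $s_j=+1$, uniform convergence gives $b^+(y_j)\ge c$. The inequality is strict by the choice of $c$, so $j\in J$. If $s_j=-1$, use $b^-$ instead.

\emph{Step 3: removal of \eqref{eq:proper}.} Add $(2K_0+1)(|x|-R)_+$ to the datum of $u_n$, and let $w_n^R$ be the new difference. By Proposition \ref{prop:PDE}(a), it satisfies \eqref{eq:proper} and converges to some $w^R$ along a subsequence. It satisfies \eqref{eq:strict} at $t=0$, because $\partial_xw_n^R(0,x)$ has the sign of $x$ for $|x|>R$. Hence it does so at $t=T$. By Proposition \ref{prop:PDE}(b), the $L^1$ distance between $\partial_xw_n^R(T,\cdot)$ and $\partial_xw_n(T,\cdot)$ on a fixed bounded interval is $O(e^{-R})$ uniformly in $n$. The same bound holds for the limits. Let $R\to+\infty$.
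\end{proof}

\subsection{An inequality for the largest gradient}
Let $u_1,\dots,u_n$ solve \eqref{eq:HJ} with $K_0$-Lipschitz data, and put $\rho_i=\partial_xu_i$, $q_i=\partial_tu_i$. By Proposition \ref{prop:PDE}(d),(e), we have $q_i=q_j$ a.e.\ on $\{\rho_i=\rho_j\}$. We can therefore define almost everywhere
\[
M:=\max_i\rho_i,\qquad\qquad Q:=q_i\quad\text{on }\{\rho_i=M\}.
\]
For smooth solutions the next statement is Kato's inequality. Under our assumptions it needs a proof, because we have no strong compactness for the gradients of the approximations on $\{a=0\}$.

\begin{prop}\label{prop:Kato}
The distribution $D:=\partial_xQ-\partial_tM$ is a nonnegative measure on $(0,+\infty)\times\R$. Its mass on a compact set is bounded independently of $\eps\in(0,1]$ and of the $K_0$-Lipschitz data.
\end{prop}

\begin{proof}
The bound follows from nonnegativity and Proposition \ref{prop:PDE}(a), by testing with a cutoff function. To prove nonnegativity we may take $\eps=1$. Let $u_i^\nu$ solve \eqref{eq:reg} with mollified data, and define $M^\nu,Q^\nu$ accordingly. Then $Q^\nu=a_\nu\partial_xM^\nu+H_\nu(x,M^\nu)$, and $\partial_tM^\nu\le\partial_xQ^\nu$ by \eqref{eq:smoothKato}. We show that $M^\nu\wto M$ and $Q^\nu\wto Q$ as $\nu\to0$.

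Let $E_j:=\{\rho_j=M\}$. Theorem \ref{thm:variation} gives $(\rho_i^\nu-\rho_j^\nu)_+\wto(\rho_i-\rho_j)_+$ at every time, and the limit vanishes on $E_j$. Hence
\begin{equation}\label{eq:Ej}
(M^\nu-\rho_j^\nu)\one_{E_j}\to0\qquad\text{in }\Lloc ,
\end{equation}
and so $M^\nu\wto M$. On $\{a>0\}$ the functions $\rho_i^\nu$ and $q_i^\nu$ converge locally uniformly, by Proposition \ref{prop:PDE}(d). Thus $Q^\nu\to Q$ a.e.\ there. To treat $\{a=0\}$, write
\[
Q^\nu-q_j^\nu=Z^\nu+H_\nu(x,M^\nu)-H_\nu(x,\rho_j^\nu),\qquad Z^\nu:=a_\nu\,\partial_x(M^\nu-\rho^\nu_j).
\]
The identity shows that $Z^\nu$ is locally bounded uniformly in $\nu$; let $Z$ be a weak$^*$ limit point. Take a test function $\varphi$, and set $\zeta_r(x):=\min\{1,(2-\sqrt{a(x)}/r)_+\}$. Since $|a_\nu'|\le2\kappa\sqrt{a_\nu}$, we have $|\partial_x(a_\nu\varphi\zeta_r)|\le Cr$ when $\nu$ is small with respect to $r\le1$. Integration by parts gives $|\iint Z\varphi\zeta_r|\le Cr$. Letting $r\to0$, we find $Z=0$ a.e.\ on $\{a=0\}$. Together with \eqref{eq:Ej} and $q_j^\nu\wto q_j$, this gives $Q^\nu\wto q_j=Q$ on $E_j\cap\{a=0\}$.
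\end{proof}

Where the diffusion is active, two solutions for which $D$ is small have almost ordered gradients.

\begin{lemma}\label{lem:order}
Given $K_0,N,\eta>0$ and $\beta\in(0,1]$, there is $\delta>0$ with the following property. Let $\eps=1$, $n=2$ and $m:=\rho_1-\rho_2$. Suppose that $t_0\ge2$, $a(x_0)\ge\beta$ and
\[
D\big((t_0-1,t_0+N+1)\times(x_0-1,x_0+1)\big)\le\delta.
\]
Then either $m(\cdot,x_0)\ge-\eta$ on $[t_0,t_0+N]$, or $m(\cdot,x_0)\le\eta$ on $[t_0,t_0+N]$.
\end{lemma}

\begin{proof}
Move $(t_0,x_0)$ to the origin. In $U:=(-1,N+1)\times(-\beta/4\kappa,\beta/4\kappa)$ we have $a\ge\beta/2$ and
\[
\partial_tm=\partial_x(a\,\partial_xm+bm),\qquad \partial_tm_+=\partial_x(a\,\partial_xm_++bm_+)-D,
\]
where $b$ is a difference quotient of $H$ in $p$, bounded in terms of $K_0$. Suppose the statement fails along a sequence with $\delta\to0$. By Proposition \ref{prop:PDE}(d), we may assume that $m$, $\partial_xm$ and $a$ converge locally uniformly in $U$, and that $b$ converges weakly$^*$. In the limit, $m_+$ and $m_-=m_+-m$ are nonnegative weak solutions of a uniformly parabolic linear equation in divergence form. Each is positive at some point with $t\le N$. By the Harnack inequality \cite{AS}, such a solution is positive at all points of $U$ with $t>N$. This contradicts $m_+m_-=0$.
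\end{proof}

\section{The strong convergence result}\label{sec:strong}

Let $A_hF(x):=h^{-1}\int_x^{x+h}F$ denote the moving average in space. For $K,R\in\N$ put
\[
e_{K,R}(\omega):=\sup\big\{|S_1^{1/R}g(0)-\ol S_1g(0)|:\ g\text{ is $K$-Lipschitz},\ g(0)=0\big\}.
\]
The supremum can be restricted to a countable family, so $e_{K,R}$ is a random variable. It is bounded uniformly in $R$. By Lemma \ref{lem:data} and compactness, it tends to $0$ on $\Omega_0$ as $R\to\infty$.

Let $\hat\Omega$ be the set of $\omega\in\Omega_0$ such that $X(\tau_{\cdot/\eps}\omega)\wto\EE X$ for each of the countably many bounded random variables
\[
X=f(0,\theta,\cdot),\quad |A_Lf(0,\theta,\cdot)-\theta|,\quad e_{K,R},\quad\one_{\{0<a(0,\cdot)<\beta\}},\quad\one_{\{a=0\text{ on }Y\}},
\]
where $\theta,\beta\in\Q$, $K,L,R\in\N$, and $Y\subset\Q$ is finite. By Birkhoff's theorem $\PP(\hat\Omega)=1$. We fix $\omega\in\hat\Omega$ until the end of Section \ref{sec:end}. For $\vartheta\in L^\infty(\R)$ we write
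\[
f^\eps[\vartheta](x):=f(x/\eps,\vartheta(x),\omega).
\]
We will often use that translating a fixed bounded function by $O(\eps)$ changes it by $o(1)$ in $\Lloc$.

\subsection{Prepared data}

\begin{lemma}\label{lem:average}
Let $\vartheta\in L^\infty(\R)$ and let $J$ be a bounded interval. Then $f^\eps[\vartheta]\wto\vartheta$ and
\[
\lim_{L\to\infty}\ \limsup_{\eps\to0}\ \|A_{\eps L}f^\eps[\vartheta]-\vartheta\|_{L^1(J)}=0.
\]
\end{lemma}

\begin{proof}
For a rational constant this follows from the choice of $\hat\Omega$ and the mean ergodic theorem. It extends to simple functions with rational values by continuity of translations. In general, choose two such functions with $\vartheta_1\le\vartheta\le\vartheta_2\le\vartheta_1+\eta$. Then $0\le f^\eps[\vartheta]-f^\eps[\vartheta_1]\le f^\eps[\vartheta_2]-f^\eps[\vartheta_1]$, and the right-hand side converges weakly$^*$ to $\vartheta_2-\vartheta_1\le\eta$.
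\end{proof}

\begin{definition}
Let $g^\eps$ be equi-Lipschitz functions that converge locally uniformly to $g$ along a sequence $\eps\to0$. We call them \emph{prepared} if
\[
\dist\big(\partial_xg^\eps,\big[f^\eps[(g')^-],\,f^\eps[(g')^+]\big]\big)\to0\qquad\text{in }\Lloc(\R).
\]
\end{definition}

Recall that the superscripts $\pm$ denote the endpoints of $I(\cdot)$.

\begin{lemma}\label{lem:prepared}
Equi-Lipschitz functions $g^\eps\to g$ are prepared if and only if
\begin{equation}\label{eq:prepared}
(\partial_xg^\eps-f^\eps[\theta])_+\wto(g'-\theta)_+\qquad\text{for every }\theta\in\DD.
\end{equation}
In that case $(\partial_xg^\eps-f^\eps[g'])\one_{\{g'\in\DD\}}\to0$ in $\Lloc(\R)$.
\end{lemma}

\begin{proof}
Suppose the functions are prepared. The difference $\partial_xg^\eps-f^\eps[g']$ tends weakly$^*$ to $0$. Its positive part tends to $0$ in $\Lloc$ where $g'=(g')^+$, and its negative part does so where $g'=(g')^-$. This proves the last assertion, and also \eqref{eq:prepared} on $\{g'=\theta\}$. On $\{g'<\theta\}$ we have $(g')^+\le\theta$, because $\theta\in\DD$; so $(\partial_xg^\eps-f^\eps[\theta])_+\to0$ there. Likewise the negative part tends to $0$ on $\{g'>\theta\}$. This gives \eqref{eq:prepared}.

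Conversely, assume \eqref{eq:prepared} and fix $\eta>0$. The function $(g')^+$ is bounded and takes values in the closed set $\DD$. So $\R$ splits into finitely many measurable sets, on each of which $\theta-\eta\le(g')^+\le\theta$ for some $\theta\in\DD$. On such a set
\begin{equation}\label{eq:squeeze}
\big(\partial_xg^\eps-f^\eps[(g')^+]\big)_+\le(\partial_xg^\eps-f^\eps[\theta])_++f^\eps[\theta]-f^\eps[\theta-\eta]\ \wto\ \eta .
\end{equation}
Hence the left-hand side tends to $0$ in $\Lloc$. The lower bound is symmetric, since \eqref{eq:prepared} implies the same statement for negative parts.
\end{proof}

\begin{prop}\label{prop:prepared}
If the functions $g^\eps$ are prepared, then so are $S^\eps_tg^\eps$, for every $t>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:data}, $S^\eps_tg^\eps\to\ol S_tg$. For $\theta\in\DD$, the function $\eps\phi_\theta(x/\eps)+t\HH(\theta)$ solves \eqref{eq:HJ}, has space derivative $f^\eps[\theta]$, and converges to $\theta x+t\HH(\theta)$. Apply Theorem \ref{thm:variation} to the difference of these two solutions, and use Lemma \ref{lem:prepared} at times $0$ and $t$.
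\end{proof}

\subsection{Local averages}
From now on $g$ is a Lipschitz function, $u^\eps=S^\eps_tg$, $\ol u=\ol S_tg$, and
\[
\rho^\eps=\partial_xu^\eps,\qquad q^\eps=\partial_tu^\eps,\qquad\ol\rho=\partial_x\ol u,\qquad\ol q=\partial_t\ol u=\HH(\ol\rho).
\]
Let $K\in\N$ be a bound for $|\rho^\eps|$. We denote by $B$ an arbitrary compact rectangle in $(0,+\infty)\times\R$, and by $\|\cdot\|$ the norm of $L^1(B)$. Constants $C$ may depend on $g$ and $B$. Set
\[
q^\eps_R(t,x):=\frac1R\int_0^Rq^\eps(t+\eps s,x)\,ds .
\]

\begin{prop}\label{prop:coarse}
We have $\displaystyle\lim_{R\to\infty}\limsup_{\eps\to0}\|q^\eps_R-\ol q\|=0$, where $R\in\N$.
\end{prop}

\begin{proof}
\emph{Step 1: averages in space.} We claim that
\begin{equation}\label{eq:coarse}
d_L:=\limsup_{\eps\to0}\big\|\dist(A_{\eps L}\rho^\eps,I(\ol\rho))\big\|\to0\qquad\text{as }L\to\infty.
\end{equation}
The functions $G^\eps(x):=g(0)+\int_0^xf^\eps[g']$ converge to $g$ and are prepared. Let $U^\eps:=S^\eps_tG^\eps$. Apply Proposition \ref{prop:prepared} at each time $t$, and Lemma \ref{lem:average} with $\vartheta=\ol\rho(t,\cdot)^\pm$. By dominated convergence, \eqref{eq:coarse} holds with $\partial_xU^\eps$ in place of $\rho^\eps$.

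For $\ell\in\N$, let $\tilde u^\eps$ be the solution with datum $G^\eps+A_{\eps\ell}(g-G^\eps)$. This datum differs from $g$ by at most $C\eps\ell$. By comparison $|\tilde u^\eps-u^\eps|\le C\eps\ell$, and therefore
\[
|A_{\eps L}\partial_x\tilde u^\eps-A_{\eps L}\rho^\eps|\le C\ell/L.
\]
On the other hand, $\partial_x\tilde u^\eps-\partial_xU^\eps=A_{\eps\ell}(g'-f^\eps[g'])$ at time $0$. Lemma \ref{lem:average} and Proposition \ref{prop:PDE}(b) then give $\limsup_\eps\|\partial_x\tilde u^\eps-\partial_xU^\eps\|\to0$ as $\ell\to\infty$. Letting $L\to\infty$ and then $\ell\to\infty$, we obtain \eqref{eq:coarse}.

\emph{Step 2: averages in time.} Fix $(t,x)\in B$, and let $k(y):=(u^\eps(t,x+\eps Ry)-u^\eps(t,x))/(\eps R)$. By scaling, $q^\eps_R(t,x)$ equals $S_1^{1/R}k(0)$ computed in the environment $\tau_{x/\eps}\omega$. Let $\tilde k$ be the function with $\tilde k(0)=0$ whose derivative is the projection onto $I(\ol\rho(t,x))$ of
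\[
(A_{L/R}k)'(y)=A_{\eps L}\rho^\eps(t,x+\eps Ry).
\]
Both $k$ and $\tilde k$ are $K$-Lipschitz. Since $\HH$ is constant on $I(\ol\rho(t,x))$, we have $\ol S_1\tilde k(0)=\ol q(t,x)$. If $c$ is a Lipschitz constant for $\HH$ on $[-K,K]$, then $|\ol S_1k(0)-\ol S_1\tilde k(0)|\le\max_{[-c,c]}|k-\tilde k|$. Hence
\[
|q^\eps_R-\ol q|(t,x)\le e_{K,R}(\tau_{x/\eps}\omega)+\frac{2KL}R+\int_{-c}^c\dist\big(A_{\eps L}\rho^\eps(t,x+\eps Ry),I(\ol\rho(t,x))\big)\,dy .
\]
Integrating over $B$ gives $\limsup_\eps\|q^\eps_R-\ol q\|\le C(\EE e_{K,R}+L/R+d_L)$. Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{The time derivative}

\begin{prop}\label{prop:time}
If {\rm(A1)} holds, then $\|q^\eps-\ol q\|\to0$.
\end{prop}

\begin{proof}
Write $a^\eps(x):=a(x/\eps)$. Recall that $q^\eps$ is bounded near $B$, uniformly in $\eps$.

\emph{Step 1: the set $\{a^\eps>0\}$.} Fix $s,N,\eta>0$ and a rational $\beta\in(0,1]$. Let $D^\eps$ be the measure of Proposition \ref{prop:Kato} for the two solutions $u^\eps(\cdot+\eps s,\cdot)$ and $u^\eps$, and set
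\[
m^\eps(t,x):=\rho^\eps(t+\eps s,x)-\rho^\eps(t,x).
\]
After rescaling, the mass that appears in Lemma \ref{lem:order} at the point $(t/\eps,x/\eps)$ is
\[
\eps^{-1}D^\eps\big((t-\eps,t+\eps(N+1))\times(x-\eps,x+\eps)\big).
\]
By Fubini's theorem and the bound on $D^\eps$, its integral over $B$ is $O(\eps)$. So the lemma applies at every $(t,x)\in B$ with $a^\eps(x)\ge\beta$, outside a set of measure $O(\eps)$. At these points
\[
\frac1N\int_0^N|m^\eps(t+\eps\sigma,x)|\,d\sigma\le\Big|\frac1N\int_0^Nm^\eps(t+\eps\sigma,x)\,d\sigma\Big|+2\eta\le\frac{2Ks}N+2\eta .
\]
Integrate over $B\cap\{a^\eps\ge\beta\}$. As $N$ and $\eta$ are arbitrary, we get $\|m^\eps\one_{\{a^\eps\ge\beta\}}\|\to0$.

On $\{a^\eps\ge\beta\}$, the equation and Proposition \ref{prop:PDE}(d) give, for $0<h<\beta/4\kappa$,
\[
|q^\eps(t+\eps s,x)-q^\eps(t,x)|\le\eps|\partial_xm^\eps|+C|m^\eps|\le\frac Ch\big(|m^\eps(t,x)|+|m^\eps(t,x+\eps h)|\big)+C_\beta h^{1/4}.
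\]
Here $a^\eps(x+\eps h)\ge\beta/2$. Letting $\eps\to0$ and then $h\to0$, we see that the left-hand side tends to $0$ in $L^1(B\cap\{a^\eps\ge\beta\})$. Averaging over $s\in[0,R]$ gives $\|(q^\eps_R-q^\eps)\one_{\{a^\eps\ge\beta\}}\|\to0$ for every $R$. The limiting density of $\{0<a^\eps<\beta\}$ tends to $0$ with $\beta$. By Proposition \ref{prop:coarse}, we conclude that
\begin{equation}\label{eq:viscous}
\|(q^\eps-\ol q)\one_{\{a^\eps>0\}}\|\to0 .
\end{equation}

\emph{Step 2: fluxes that vary slowly in space.} Fix $n,R\in\N$. For $(s_1,\dots,s_n)\in[0,R]^n$, apply Proposition \ref{prop:Kato} to the solutions $u^\eps(\cdot+\eps s_i,\cdot)$. Let $M_n$, $Q_n$, $D_n$ be the averages over $[0,R]^n$ of the resulting $M$, $Q$, $D$; they also depend on $\eps$ and $R$. We have
\[
M_n(t,x)=(\eps R)^{-n}\int_{[t,t+\eps R]^n}\max_i\rho^\eps(t_i,x)\,dt_1\cdots dt_n,
\]
so that $|\partial_tM_n|\le2nK/(\eps R)$. From $\partial_xQ_n=\partial_tM_n+D_n$ we obtain, for fixed $y$ and small $\eps$,
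\begin{equation}\label{eq:slow}
\|Q_n(\cdot,\cdot+\eps y)-Q_n\|\le C|y|\,(n/R+\eps).
\end{equation}
Moreover $|Q_n-\ol q|(t,x)\le\frac nR\int_0^R|q^\eps(t+\eps s,x)-\ol q(t,x)|\,ds$. Thus $\|(Q_n-\ol q)\one_{\{a^\eps>0\}}\|\to0$ by \eqref{eq:viscous}.

Let $Y\subset\Q$ be finite. For each $y\in Y$, use \eqref{eq:slow} on the set where $a^\eps(x+\eps y)>0$. This gives
\[
\limsup_{\eps\to0}\|Q_n-\ol q\|\le\frac{Cn}R\sum_{y\in Y}|y|+C\,\PP(a=0\text{ on }Y).
\]
By (A1), the last probability tends to $0$ as $Y$ increases to $\Q$. Therefore
\begin{equation}\label{eq:moments}
\lim_{R\to\infty}\ \limsup_{\eps\to0}\ \|Q_n-\ol q\|=0\qquad\text{for every }n.
\end{equation}

\emph{Step 3: the set $\{a^\eps=0\}$.} On this set $q^\eps=H(x/\eps,\rho^\eps)$ a.e. Given $(t,x)$ in it, let $\rho^*:(0,1)\to[-K,K]$ be the nondecreasing rearrangement of $r\mapsto\rho^\eps(t+\eps Rr,x)$, and put
\[
F(r):=H(x/\eps,\rho^*(r))-\ol q(t,x).
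\]
The maximum of $n$ independent uniform variables on $(0,1)$ has density $nr^{n-1}$. So for a.e.\ such $(t,x)$,
\[
(Q_n-\ol q)(t,x)=\int_0^1F(r)\,nr^{n-1}\,dr,\qquad\frac1R\int_0^R|q^\eps(t+\eps s,x)-\ol q(t,x)|\,ds=\int_0^1|F|\,dr .
\]
Since $\rho^*$ is monotone, the supremum and the total variation of $F$ are bounded in terms of $K$. Functions with these bounds form a compact subset of $L^1(0,1)$, and only $0$ has all its moments equal to zero. Hence for every $\eta>0$ there is $n_0$, depending only on $\eta$ and on these bounds, such that
\[
\int_0^1|F|\,dr\le\eta+n_0\sum_{n=1}^{n_0}\Big|\int_0^1F(r)\,nr^{n-1}\,dr\Big| .
\]
Integrating over $B\cap\{a^\eps=0\}$, we get
\[
\limsup_{\eps\to0}\|(q^\eps-\ol q)\one_{\{a^\eps=0\}}\|\le\eta|B|+n_0\sum_{n=1}^{n_0}\limsup_{\eps\to0}\|Q_n-\ol q\| .
\]
Let $R\to\infty$, using \eqref{eq:moments}, and then $\eta\to0$. With \eqref{eq:viscous}, this completes the proof.
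\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
Assertions (i) and (ii) are Propositions \ref{prop:f} and \ref{prop:time}. To prove (iii), fix $\theta\in\DD$ and set
\[
w^\eps:=u^\eps-\eps\phi_\theta(x/\eps)-t\HH(\theta),\qquad w:=\ol u-\theta x-t\HH(\theta),\qquad\chi^\eps:=\one_{\{\partial_xw^\eps>0\}}.
\]
By Proposition \ref{prop:Kato}, the measures $\partial_x(\chi^\eps\partial_tw^\eps)-\partial_t(\chi^\eps\partial_xw^\eps)$ are locally bounded uniformly in $\eps$. Test them against the Lipschitz functions $\varphi\,(w^\eps-w)$, with $\varphi\in C^\infty_c((0,+\infty)\times\R)$, which tend to $0$ uniformly. The two terms containing $\chi^\eps\partial_tw^\eps\partial_xw^\eps$ cancel, and we are left with
\[
\iint\varphi\,\big(\chi^\eps\,\partial_tw^\eps\,\partial_xw-(\partial_xw^\eps)_+\,\partial_tw\big)\to0 .
\]
Let $\chi\ge0$ and $\mu\ge0$ be weak$^*$ limits of $\chi^\eps$ and $(\partial_xw^\eps)_+$ along a subsequence. By (ii), $\partial_tw^\eps\to\partial_tw$ strongly, so $\partial_tw\,(\chi\,\partial_xw-\mu)=0$ a.e. Hence $\mu=0$ wherever $\partial_xw\le0$ and $\partial_tw\ne0$. In other words,
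\begin{equation}\label{eq:divcurl}
(\rho^\eps-f^\eps[\theta])_+\to0\quad\text{in }\Lloc\quad\text{on }\{\ol\rho\le\theta,\ \HH(\ol\rho)\ne\HH(\theta)\}.
\end{equation}

Fix $\eta>0$. For every $p$, the function $\HH$ is not constant on $[p^+,p^++\eta]$. By (F2), the sets
\[
\{\theta-\eta<\ol\rho^{\,+}<\theta,\ \HH(\ol\rho)\neq\HH(\theta)\},
\]
with $\theta$ in a countable dense subset of $\DD$, cover almost all of $B$. Make them disjoint, and on each use \eqref{eq:divcurl} as in \eqref{eq:squeeze}. This gives $\limsup_\eps\|(\rho^\eps-f^\eps[\ol\rho^{\,+}])_+\|\le\eta|B|$. The lower bound is symmetric. Therefore
\[
\big\|\dist\big(\rho^\eps,\big[f^\eps[\ol\rho^{\,-}],\,f^\eps[\ol\rho^{\,+}]\big]\big)\big\|\to0\qquad\text{for every }B.
\]
Now fix $t>0$. Every sequence $\eps\to0$ has a subsequence along which the functions $u^\eps(s,\cdot)$ are prepared for a.e.\ $s\in(0,t)$. By Proposition \ref{prop:prepared}, so are the functions $u^\eps(t,\cdot)$. This is the first limit in (iii), and the second follows from Lemma \ref{lem:prepared}. \qed

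\subsection{Proof of Proposition \ref{prop:sharp}}
(a) Let $\Omega=\R/2\pi\mathbb Z$, $G(p):=\max\{p,p^2-12\}$ and $H(x,p,\omega):=G(p+\cos(x+\omega))$. The functions $\theta x-\sin(x+\omega)$ are correctors, so $\HH=G$, which has no flat part. For $g=0$ the solution is
\[
u^\eps(t,x)=\eps\sin\big((x+t)/\eps+\omega\big)-\eps\sin(x/\eps+\omega).
\]
Since $G$ has no positive zero, $-\cos(x+\omega)$ is the only derivative of a corrector with mean zero. Both $\partial_tu^\eps$ and $\partial_xu^\eps-f(x/\eps,0,\omega)$ thus equal $\cos((x+t)/\eps+\omega)$, which does not converge strongly.

(b) The obstruction is the nonexistence of correctors, first observed in \cite{LS03}. Let $\Pi$ be a Poisson point process on $\R$, and set
\[
a(x):=\min\{1,\dist(x,\Pi)\}^2,\qquad V(x):=e^{-\dist(x,\Pi)},\qquad H(x,p):=p^2-V(x).
\]
Let $u$ be the unscaled solution with $g=0$. Then $u\le0$. For $\eta>0$ there are arbitrarily long intervals on which $V\le\eta$. Choose a smooth concave $\zeta\le0$ with $\zeta''\ge-\eta$ and with $|\zeta'|=1$ outside such an interval. Then $\zeta-2\eta t$ is a subsolution. It follows that $\HH(0)=0$.

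Suppose that $F$ exists. Then $\EE F(0,\cdot)=0$, and \eqref{eq:relax} holds for $\theta=0$ with $F$ in place of $f$. By Theorem \ref{thm:main}(ii) and stationarity, there are $t_n\to+\infty$ with $\EE\int_{t_n}^{t_n+1}\int_0^1|\partial_tu|\to0$. Along a subsequence, almost surely, $u(t_n+t,x)-u(t_n,0)$ converges to $\phi(x):=\int_0^xF$ locally uniformly in $[0,1]\times\R$. So $\phi$ solves $a\phi''+(\phi')^2=V$. As $V>0$, the function $\phi$ has no local maximum, and hence it is monotone near $+\infty$. The ergodic theorem gives $\EE|F(0,\cdot)|=|\EE F(0,\cdot)|=0$. Then $\phi$ is constant, which contradicts $V>0$. \qed

\appendix
\section{PDE results}\label{app}

Here $a$ and $H$ are deterministic and satisfy (A2) and (H1)--(H3). Constants may depend on $\kappa,\alpha_0,\alpha_1,\gamma$. For $\nu\in(0,1]$, let $a_\nu:=\sigma_\nu^2+\nu$, where $\sigma_\nu$ is a mollification of $\sqrt a$ at scale $\nu$. Let $H_\nu$ be a mollification, at the same scale, of $H(x,\max\{-1/\nu,\min\{p,1/\nu\}\})$. Put $a_0=a$ and $H_0=H$.

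\subsection{Stationary equations}
The following is a standard consequence of the theorem on sums \cite[Theorem 3.2]{CIL}, since the gradients involved are bounded and $\sqrt a$ is Lipschitz.

\begin{lemma}\label{lem:touch}
For $i=1,2$, let $\psi_i$ be a Lipschitz solution of $a\psi_i''+H(x,\psi_i')=h_i$, with $h_i$ continuous. If $\psi_1-\psi_2$ has a local maximum at $x$, then $h_1(x)\le h_2(x)$.
\end{lemma}

\begin{prop}\label{prop:disc}
Equation \eqref{eq:disc} has a unique bounded Lipschitz solution $v$. The quantity $|\delta v|+|v'|$ is bounded uniformly in $\delta$ and locally uniformly in $\theta$. The solution depends continuously on $(\theta,a,H)$, for locally uniform convergence.
\end{prop}

\begin{proof}
For $\nu>0$, Perron's method gives a bounded classical solution of \eqref{eq:disc} with coefficients $(a_\nu,H_\nu)$. It satisfies $|\delta v|\le\sup|H_\nu(\cdot,\theta)|\le C_0$. Choose $K$ so that $H_\nu(x,p)\ge C_0+1$ for $|p|\ge K$ and small $\nu$. Then $\rho:=\theta+v'$ satisfies $a_\nu\rho'\le-1$ wherever $|\rho|\ge K$. If $\rho\ge K$ at some point, then $\rho\to+\infty$ at $-\infty$. If $\rho\le-K$ at some point, then $\rho\to-\infty$ at $+\infty$. Both contradict the boundedness of $v$. So $|\rho|\le K$, and we can let $\nu\to0$. Uniqueness among bounded Lipschitz solutions follows by doubling of variables \cite{CIL}. Continuous dependence follows from uniqueness and stability.
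\end{proof}

\subsection{Parabolic equations}
Consider
\begin{equation}\label{eq:reg}
\partial_tu=\eps\,a_\nu(x/\eps)\,\partial^2_{xx}u+H_\nu(x/\eps,\partial_xu)\qquad\text{in }(0,+\infty)\times\R.
\end{equation}
For $\nu>0$ and mollified Lipschitz data, the solutions are smooth, with bounded derivatives on bounded time intervals \cite{LSU}. Let $M$ be the maximum of the space derivatives of finitely many such solutions. Almost everywhere, $M$ and its derivatives agree with those of one of these functions, and the singular part of $\partial^2_{xx}M$ is nonnegative. Therefore
\begin{equation}\label{eq:smoothKato}
\partial_tM\le\partial_x\big(\eps\,a_\nu(x/\eps)\,\partial_xM+H_\nu(x/\eps,M)\big)\qquad\text{in the sense of distributions.}
\end{equation}

\begin{prop}\label{prop:PDE}
For every $K_0$ there are $K,\nu_0>0$ such that, for $\eps\in(0,1]$ and $\nu\in[0,\nu_0]$, all solutions $u,v$ of \eqref{eq:reg} with $K_0$-Lipschitz data have the following properties.
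\begin{itemize}
\item[(a)] $|\partial_xu|\le K$ and $|\partial_tu|\le K(1+\sqrt{\eps/t})$.
\item[(b)] With $\varpi(x):=e^{-\sqrt{1+x^2}}$, for every $t\ge0$,
\[
\int(\partial_xu-\partial_xv)_+(t,x)\,\varpi\,dx\le e^{Kt}\int(\partial_xu-\partial_xv)_+(0,x)\,\varpi\,dx.
\]
\item[(c)] For all $T>0$ and $c\in\R$, every bounded component of $\{u-v>c\}$ in $[0,T]\times\R$ meets $\{t=0\}$.
\item[(d)] Let $\eps=1$ and $\beta>0$. On $\{t\ge\beta,\ a_\nu\ge\beta\}$ the solution is classical, and $\partial_tu$, $\partial_xu$, $\partial^2_{xx}u$ are bounded and $\frac14$-H\"older, with constants depending only on $K_0$ and $\beta$.
\item[(e)] If $\nu=0$, then $\partial_tu=H(x/\eps,\partial_xu)$ a.e.\ on $\{a(x/\eps)=0\}$.
\end{itemize}
\end{prop}

\begin{proof}
We prove (a), (b) and (d) for $\nu>0$ and mollified data. By (a), stability and uniqueness, these solutions converge locally uniformly when the regularizations are removed, and the estimates pass to the limit. For (b) one uses weak lower semicontinuity.

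By \eqref{eq:smoothKato}, the function $m:=(\partial_xu-\partial_xv)_+$ satisfies $\partial_tm\le\partial_x(\eps a_\nu(x/\eps)\partial_xm+bm)$, where $b$ is a difference quotient of $H_\nu$ in $p$. Test with $\varpi$, noting that $\eps a_\nu(\cdot/\eps)$ is $2\kappa$-Lipschitz and at most $2$. This gives (b), with a constant depending on $\sup|b|$. In particular, ordered gradients remain ordered.

For (a), (d) and (e) we may take $\eps=1$. Choose $\lambda$ and $K>K_0$ such that $H_\nu(x,\pm K_0)<\lambda<H_\nu(x,\pm K)$ for all $x$ and small $\nu$. For the ODE $a_\nu F'=\lambda-H_\nu(x,F)$, the interval $[K_0,K]$ is forward invariant and $[-K,-K_0]$ is backward invariant. So each of them contains a solution $F$ defined on $\R$. The functions $\lambda t+\int_0^xF$ solve \eqref{eq:reg}, whence $|\partial_xu|\le K$. The constant in (b) is then independent of $\nu$.

Given $(t_0,x_0)$, put $\alpha:=a_\nu(x_0)$ and $r:=\min\{\alpha/4\kappa,\sqrt{\alpha t_0}\}$. The function
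\[
\tilde u(s,y):=\big(u(t_0+r^2s/\alpha,\,x_0+ry)-u(t_0,x_0)\big)/r
\]
solves, in $(-1,0]\times(-1,1)$,
\[
\partial_s\tilde u=\alpha^{-1}a_\nu(x_0+ry)\,\partial^2_{yy}\tilde u+(r/\alpha)H_\nu(x_0+ry,\partial_y\tilde u).
\]
The leading coefficient is $\frac12$-Lipschitz with values in $[\frac12,\frac32]$, and $|\partial_y\tilde u|\le K$. Integrating the equation against a cutoff in $y$ shows that $|\tilde u|\le C$. The interior $L^p$ and Schauder estimates \cite{LSU} then bound $\tilde u$ in $C^{1+1/4,\,2+1/2}$ on a smaller cylinder. This gives (d), and also $|\partial_tu(t_0,x_0)|\le C\alpha/r\le C(1+t_0^{-1/2})$.

Assertion (c) is the comparison principle on bounded sets for solutions that are Lipschitz in $x$; see \cite[Section 8]{CIL}. For (e), blow up $u$ at a point of differentiability $(t_0,x_0)$ with $a(x_0)=0$. Since $a(x_0+ry)/r\le\kappa^2ry^2\to0$, the limiting linear function solves $\partial_su=H(x_0,\partial_yu)$.
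\end{proof}

\end{document}
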